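\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{rem}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Free and transitive actions of prescribed groups on median sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basarab extended every free action of a group $H$ on a median set to a free and transitive action of a free product $H*F$. We show that, for countable data, the larger group can be prescribed. Any acylindrically hyperbolic group without odd torsion and with trivial finite radical will do, provided it contains $H$ as a malnormal elliptic subgroup. In particular, every torsion-free hyperbolic group has a left-invariant median operation. We also exhibit a torsion-free crystallographic group which has none.
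\end{abstract}

\section*{Introduction}

A free action on a tree-like structure can often be made transitive by enlarging both the structure and the group. One may then ask how much of the larger group is dictated by the original action. We study this question for median sets.

Chiswell and M\"uller \cite{CM} extended free actions without inversions on $\Lambda$-trees to transitive ones. Basarab proved the following counterpart for median sets.
\smallskip

{\bf Theorem} (\cite[Theorem 1]{B}). {\em Let $H$ act freely on a nonempty median set $\X$, and let $F$ be the free group on the set of all $H$-orbits but one. Then $H*F$ has a left-invariant median operation for which $\X$ embeds $H$-equivariantly as a retractible convex subset.}
\smallskip

Here the group is built together with the space, as it is in the recent constructions of Azuelos \cite{Az}. Much less is known when the group is given beforehand. A group acts freely on some nonempty median set exactly when it has no {\em odd torsion}, that is, no element of odd prime order \cite[Lemma 1.14]{B}. Which groups act freely and transitively is left open in \cite[Remark 1.21]{B}.

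Our aim is twofold. We replace $H*F$ by an arbitrary member of a large class of overgroups of $H$, in which the absence of odd torsion turns out to be the only condition. We then show that this condition is not sufficient for groups in general. The statements need three definitions.
\smallskip

{\bf Definition 1.} A {\em median set} $\X=(X,m)$ is a set with a symmetric ternary operation satisfying $m(x,x,y)=x$ and
$$m(m(x,y,z),u,v)=m(m(x,u,v),m(y,u,v),z).$$
Its {\em cells} are the sets $[x,y]=\{m(x,y,z)\mid z\in X\}$. A subset is {\em convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. A {\em folding} is an idempotent endomorphism with convex image, and such an image is called {\em retractible}.
\smallskip

{\bf Definition 2.} A {\em median group operation} on a group $G$ is a median operation invariant under left multiplication. A group which has one is {\em formally-median}. Equivalently, it acts freely and transitively on a nonempty median set.
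\smallskip

{\bf Definition 3.} We call $(G,H)$ an {\em acylindrical pair} if $H$ is a malnormal subgroup of $G$ which is bounded in some hyperbolic Cayley graph on which $G$ acts acylindrically and non-elementarily. The generating set may be infinite.
\smallskip

Thus $(G,1)$ is an acylindrical pair if and only if $G$ is acylindrically hyperbolic \cite[Theorem 1.2]{O2}. The first result is the main one.
\smallskip

{\bf Theorem 1.} {\em Let $(G,H)$ be an acylindrical pair, where $G$ is countable and has neither odd torsion nor a nontrivial finite normal subgroup. Let $H$ act freely on a countable median set $\X=(X,m)$, and fix $b\in X$. Then there are a median group operation $\wh m$ on $G$ and maps $\iota:X\to G$, $\varphi:G\to X$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\iota$ and $\varphi$ are $H$-equivariant morphisms of median sets, $\varphi\circ\iota=1_X$, and $\iota(b)=1$.
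\item[\rm(2)] $\iota\circ\varphi$ is a folding, so $\X$ is identified with a retractible convex subset of $(G,\wh m)$.
\end{enumerate}}

Particular choices of $G$ and $H$ give the following.
\smallskip

{\bf Theorem 2.} {\em
\begin{enumerate}
\item[\rm(1)] A countable acylindrically hyperbolic group without nontrivial finite normal subgroups is formally-median if and only if it has no odd torsion. In that case it has $2^{\aleph_0}$ pairwise non-isomorphic median group structures. In particular, every torsion-free hyperbolic group is formally-median.
\item[\rm(2)] Let a group $H\neq1$ act freely on a nonempty countable median set. Then the conclusions of Theorem 1 hold with $G=H*\Z$, whatever the number of orbits.
\item[\rm(3)] Let a torsion-free group $H$ act freely on a nonempty countable median set, and let $K$ be a non-cyclic torsion-free hyperbolic group. Then they hold for a quotient $G$ of $K$ containing $H$. In particular, $G$ can be taken finitely generated with property {\rm(T)}.
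\end{enumerate}}

Basarab's construction also preserves local linearity and simpliciality, and it applies in every cardinality. The first two features cannot survive when $G$ is prescribed (Remark \ref{lost}). We do not treat uncountable groups.

In view of Theorem 2(1), the natural hope is that at least every torsion-free group is formally-median. This is false.
\smallskip

{\bf Theorem 3.} {\em There is a torsion-free crystallographic group of dimension $8$ which is not formally-median.}
\smallskip

The hypothesis on finite normal subgroups cannot be dropped either (Example \ref{rad}). A description of all formally-median groups remains open.

To prove Theorem 1 we declare medians, one orbit at a time, to be very long elements of $G$. This scheme, and the use of words with small overlaps, are modelled on the small cancellation embedding theorems of Osin \cite{O1} and Hull \cite{Hu}. Here, however, the relations are imposed on a median set and the group never changes. The resulting operations satisfy the median identities exactly, unlike Bowditch's coarse medians \cite{Bo}, but they are subject to no metric control.

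The closest relatives of Theorem 3 are the obstructions of Hagen \cite{Ha} to cocompact cubulations of crystallographic groups, and of Cashen, Chu and Tao \cite{CCT} to coarsely equivariant coarse medians on them. Both depend on metric control, which we may not assume.

There are five sections. Section 1 collects the preliminaries. Section 2 introduces systems of median equations and constructs solutions. Section 3 shows that the actions defined by these systems are free. Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5.

\section{Preliminaries on median sets and hyperbolic metrics}

\subsection{Median sets}

We give $\{0,1\}$ the majority operation. Besides the criterion for free actions quoted above, we use the following standard facts (see \cite[Section 1]{B}, \cite{R}). The morphisms to $\{0,1\}$ separate the points of any median set. The majority of $2r+1$ variables is expressed by a median term. Finitely generated median sets are finite. The two-element cells of a finite median set are the edges of a connected bipartite graph on it.

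\subsection{Viewpoints and overlaps}

Until the end of the proof of Theorem 1 we keep its hypotheses. Let $V=G/H$ with base point $o=H$, and let $d$ be the Hausdorff distance between cosets in the Cayley graph of Definition 3. This $G$-invariant, integer-valued metric differs from the word metric by a bounded amount. Hence, for some $\delta\geq1$,
$$d(x,z)+d(y,t)\leq\max\{d(x,y)+d(z,t),\ d(y,z)+d(x,t)\}+2\delta .$$
Closed balls are denoted by $B(x,r)$.

A {\em viewpoint} is a nonempty bounded set $E\subseteq V$. Given one, put
$$|x|=\sup_{t\in E}d(x,t),\qquad \la x,y\ra=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
Then $0\leq\la x,y\ra\leq\min\{|x|,|y|\}$. Taking the supremum over $t\in E$ in the four-point inequality gives
\begin{equation}\label{u1}
\la x,z\ra\geq\min\{\la x,y\ra,\la y,z\ra\}-\delta ,
\end{equation}
and consequently
\begin{equation}\label{u2}
\la x,y\ra>\la y,z\ra+\delta\ \Longrightarrow\ \big|\la x,z\ra-\la y,z\ra\big|\leq\delta .
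\end{equation}

The {\em coordinate} of a pair $(p,q)$ is the $1$-Lipschitz function
$$f(z)=\tfrac12\big(d(p,z)+d(p,q)-d(z,q)\big)\in[0,d(p,q)].$$
It equals $\la z,q\ra$ for the viewpoint $\{p\}$. Exchanging $p$ and $q$ replaces $f$ by $d(p,q)-f$. For a second pair $\sigma=(x,x')$, let $I_\sigma$ be the closed interval with endpoints $f(x),f(x')$. Its length is the {\em overlap} of the two pairs. This is the absolute value of the {\em signed overlap}
$$f(x')-f(x)=\tfrac12\big(d(x,q)+d(x',p)-d(x,p)-d(x',q)\big),$$
which is symmetric in the two pairs and additive under concatenation of pairs.

\begin{lem}\label{geo}
\begin{enumerate}
\item[\rm(1)] Fix a viewpoint. Let $D$ be the coordinate of $(x,x')$, and let $h=|x|-\la x,x'\ra$. If one of the numbers $D(z)$ and $|x|-\la z,x\ra$ is less than $h-2\delta$, then they differ by at most $\delta$.
\item[\rm(2)] For pairs $\sigma,\tau$, the length of $I_\sigma\cap I_\tau$ is at most $4\delta$ plus the overlap of $\sigma$ and $\tau$.
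\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=\la x,x'\ra$. Then $D(z)=(|x|-\la z,x\ra)+(\la z,x'\ra-c)$. If $\la z,x\ra>c+\delta$, apply (\ref{u2}). Otherwise $\la z,x'\ra\geq\la z,x\ra-2\delta$ by (\ref{u1}), and both numbers are at least $h-2\delta$.

(2) Use the viewpoint $\{p\}$. Write $\sigma=(x,x')$ and $\tau=(y,y')$ with $f(x)\geq f(x')$ and $f(y)\geq f(y')$. We may assume that the length
$$\ell=\min\{f(x),f(y)\}-\max\{f(x'),f(y')\}$$
exceeds $\delta$. The signed overlap of $\sigma$ and $\tau$ is $\la x,y\ra+\la x',y'\ra-\la x,y'\ra-\la x',y\ra$. By (\ref{u1}) and (\ref{u2}), it is at least
$$\min\{f(x),f(y)\}+\min\{f(x'),f(y')\}-f(y')-f(x')-4\delta=\ell-4\delta.\qedhere$$
\end{proof}

\subsection{Elements with small overlaps}

Since $G$ has no nontrivial finite normal subgroup, it contains a loxodromic element $\gamma$ whose maximal elementary subgroup is $C=\la\gamma\ra$ \cite[Lemma 5.6]{Hu}. This subgroup is geometrically separated: for each $r$, the intersections of $Co$ with the $r$-neighbourhoods of the sets $gCo$, $g\notin C$, have uniformly bounded diameter \cite[proof of Theorem 6.8]{DGO}. Thus $C$ is malnormal. By stability of quasi-geodesics, there is also a constant $\Delta$ such that a pair in $gCo$ and a pair in $g'Co$ have overlap at most $\Delta$ whenever $gC\neq g'C$.

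\begin{lem}\label{sc}
There are $w_1,w_2,\ldots\in G$, with $L_j=d(o,w_jo)$ increasing to infinity, such that the overlap of $(o,w_jo)$ and $(go,gw_ko)$ is at most $\min\{L_j,L_k\}/1000$ unless $j=k$ and $g=1$.
\end{lem}

\begin{proof}
Take $s\notin C$, and enlarge $\Delta$ so that $d(o,so)\leq\Delta$. Put $R=7000$ and
$$w_j=\gamma^{(R+1)N_j}\,s\,\gamma^{(R+2)N_j}\,s\cdots s\,\gamma^{2RN_j}.$$
The pair $(go,gw_jo)$ is a concatenation of $R$ {\em syllables}, each carried by a coset of $C$, and $R-1$ pairs of length at most $\Delta$. The $i$-th syllable has length $\lambda(R+i)N_j+o(N_j)$, where $\lambda>0$ is the translation length of $\gamma$. Put $\Delta'=(4R+2)\Delta$. Choose the $N_j$ large and rapidly increasing, so that the syllable lengths for distinct $(i,j)$ exceed $\Delta'$ and differ from one another by more than $\Delta'$.

Consider a closed chain of at most $4R+2$ pairs, each carried by a coset or of length at most $\Delta$. The signed overlaps of a syllable in this chain with all the members sum to zero. So some other member is carried by the same coset. If there is only one such member, the two lengths differ by at most $\Delta'$.

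It follows that the syllables of one word have distinct cosets. Indeed, consecutive ones do, as $s\notin C$. If two others shared a coset, we could take them as near as possible and close up the chain between them inside that coset. Each intermediate syllable would then be alone in its coset.

Now let $j\leq k$. Suppose that the syllables $i$ and $i'\geq i+3$ of $(o,w_jo)$ share their cosets with syllables of $(go,gw_ko)$. Join the two intermediate chains inside these two cosets to form a closed chain. Each of the syllables $i+1$ and $i+2$ then shares its coset with exactly one syllable of the second word, whose length is within $\Delta'$ of its own. Hence $j=k$ and the indices agree. So $g$ fixes two distinct cosets of $C$, and $g=1$ by malnormality.

In all other cases at most three cosets are shared, and additivity bounds the overlap by $6R\lambda N_j+o(N_j)$. Computing the overlap of $(o,w_jo)$ with itself in the same way gives $L_j\geq R^2\lambda N_j$ for large $N_j$. The ratio is at most $7/R$.
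\end{proof}

\section{Systems of median equations}

\subsection{Bridges and solutions}

Let $\Omega=G\times_HX$ be the induced $G$-set, on which $G$ acts freely. It maps onto $V$, and its fibre over $go$ is the median set $gX$. We identify $X$ with the fibre over $o$. A {\em term} is a formal expression in a ternary symbol $m$ with variables in $\Omega$. Its {\em support} is the finite set of points of $V$ beneath its variables. The group $G$ acts on terms, and a map from $\Omega$ to a median set extends to terms.

In Sections 2 and 3 we fix terms $a_1,a_2,\ldots$ and a subsequence, possibly finite, of the sequence in Lemma \ref{sc}, renumbered as $w_1,w_2,\ldots$. With $L_0=1$ and $\ka_j=L_j/1000$, we assume
\begin{equation}\label{scale}
\ka_j\geq100\delta,\qquad \ka_j\geq4L_{j-1},\qquad a_j\text{ is supported in }B(o,\ka_j).
\end{equation}

\begin{de}
A {\em bridge of level} $j$ is a couple $\tau=(g,j)$ with $g\in G$. Its {\em ends} are the terms $ga_j$ and $gw_jb$, and its {\em feet} are the corresponding points $go$ and $gw_jo$. A map $\alpha:\Omega\to M$ to a median set {\em satisfies} $\tau$ if it gives both ends the same value, then denoted by $\alpha(\tau)$. Otherwise it {\em violates} $\tau$.

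A {\em $k$-solution} is a map which is a morphism on every fibre and satisfies all bridges of level at most $k$. It is {\em flat} if it is constant on every fibre. We write $\beta\preceq\alpha$ if, on each fibre, $\beta$ is constant or equal to $\alpha$.
\end{de}

In geometric statements a bridge stands for the pair of its feet. Distinct bridges of levels $i\leq j$ have overlap at most $\ka_i$. If a bridge of level $j$ has feet $x,x'$, we write $D_x$ for the coordinate of $(x,x')$, and
$$U_r(x)=\{z\in V\mid D_x(z)<r\ka_j\}.$$
The bridge in question will always be clear. For any viewpoint, put $c_\tau=\la x,x'\ra$. The numbers $|x|-c_\tau$ and $|x'|-c_\tau$ add up to $L_j$. We call a foot {\em far} if its number is at least $L_j/2$. For the viewpoint $\{p\}$ we have $|x|-c_\tau=D_x(p)$.

\begin{de}
Fix a pair $(p,q)$ with coordinate $f$. A bridge $\tau$ of level $j$ is {\em long} if its overlap with $(p,q)$ exceeds $L_j-40\ka_j$. It {\em blocks} a real number $t$ if it is long and $I_\tau$ meets $[t-2\ka_j,t+2\ka_j]$.

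A {\em $k$-cut of $\alpha$ at $t$, with value $\xi\in M$ and width $r$}, is a $k$-solution $\beta\preceq\alpha$ which equals $\alpha$ over $\{f\leq t-r\}$ and is constantly $\xi$ over $\{f\geq t+r\}$.
\end{de}

\subsection{Repairing and cutting solutions}

\begin{pr}\label{rep}
Write $L=L_k$ and $\ka=\ka_k$. Assertions {\rm(1)} and {\rm(2)} hold for $k\geq1$, and {\rm(3)} holds for $k\geq0$.
\begin{enumerate}
\item[\rm(1)] Let $\alpha$ be a $(k-1)$-solution. Fix a viewpoint, and mark on each bridge $\tau$ of level $k$ a foot $x_\tau$ with $|x_\tau|-c_\tau\geq20\ka$. Then there is a $k$-solution $\beta\preceq\alpha$ which differs from $\alpha$ only over the sets $U_7(x_\tau)$ with $\tau$ violated by $\alpha$. Suppose a subgroup of $G$ preserves the viewpoint and the marking, acts on $M$, and makes $\alpha$ equivariant. Then $\beta$ can be taken equivariant.
\item[\rm(2)] Let $\alpha$ be a $k$-solution, and let $\beta$ be a $(k-1)$-cut of $\alpha$ at $t$ of width $\ka$. A bridge $\tau$ of level $k$ is satisfied by $\beta$ unless $I_\tau$ meets $[t-2\ka,t+2\ka]$. If $\beta$ satisfies all long bridges of level $k$, then there is a $k$-cut $\beta'\preceq\beta$ of $\alpha$ at $t$, with the same value and width $2L$, which agrees with $\beta$ over $B(p,\ka)\cup B(q,\ka)$.
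\item[\rm(3)] If no bridge of level at most $k$ blocks $t$, then every $k$-solution has a $k$-cut at $t$ with any prescribed value and width $2L$.
\end{enumerate}
\end{pr}

\begin{proof}
For $k=0$, keep $\alpha$ over $\{f\leq t\}$ and make it constant elsewhere. Let $k\geq1$, and assume (3) for $k-1$.
\smallskip

(1) Let $\sigma\neq\tau$ be bridges of level $k$, and put $x=x_\sigma$, $y=x_\tau$. We claim that
\begin{equation}\label{nest}
\text{if }D_x\leq5\ka\text{ at a foot of }\tau,\text{ then }c_\tau\geq c_\sigma+13\ka\text{ and }U_7(y)\subseteq U_7(x).
\end{equation}
Indeed, $D_x\leq6\ka$ at both feet of $\tau$. By Lemma \ref{geo}(1), their products with $x$ are at least $|x|-6\ka-\delta$. Hence $c_\tau\geq|x|-6\ka-2\delta\geq c_\sigma+13\ka$. For $z\in U_7(y)$, the same lemma gives $\la z,y\ra\geq|y|-7\ka-\delta\geq c_\tau$. Therefore $\la z,x\ra\geq|x|-6\ka-3\delta$, and so $D_x(z)<7\ka$. This proves (\ref{nest}).

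Next,
\begin{equation}\label{disj}
|c_\sigma-c_\tau|<\ka\ \Longrightarrow\ U_4(x)\cap U_4(y)=\varnothing .
\end{equation}
For if these sets meet and, say, $|x|\leq|y|$, then $\la x,y\ra\geq|x|-4\ka-2\delta$. So $D_x(y)\leq5\ka$, and (\ref{nest}) applies.

No bridge of lower level is long for the pair of feet of $\tau$. Apply (3) for $k-1$ to this pair, at the position $D_y=5\ka/2$, noting that $2L_{k-1}\leq\ka/2$. Any $(k-1)$-solution can thereby be changed, only over $U_3(y)$, so that over $U_2(y)$ it is constantly equal to its value on the unmarked end of $\tau$. The marked end is supported in $U_2(y)$, and the support of the other end misses $U_3(y)$. So the new $(k-1)$-solution satisfies $\tau$. We call this {\em treating} $\tau$.

Proceed in rounds $n=0,1,\ldots$. In round $n$, treat simultaneously all currently violated bridges with $n\ka\leq c_\tau<(n+1)\ka$. The support of an equation of lower level has diameter less than $\ka$. If it meets some $U_3(x_\tau)$, it lies in $U_4(x_\tau)$. So (\ref{disj}) shows that the result is again a $(k-1)$-solution. By (\ref{nest}), treating a bridge affects the ends of other bridges of level $k$ only if these belong to later rounds. Thus all bridges of rounds $0,\ldots,n$ are satisfied from then on.

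A point $z\in U_3(x_\tau)$ has $|z|\geq\la z,x_\tau\ra>c_\tau$. Hence the values over each point change only finitely often, and the limit $\beta\preceq\alpha$ is a $k$-solution. A treated bridge was either violated by $\alpha$ or affected by an earlier treatment. Induction and (\ref{nest}) therefore locate the changes as stated. Finally, $G$ acts freely on bridges. In the equivariant case we choose the treatments on orbit representatives and translate them.
\smallskip

(2) If $I_\tau$ misses $[t-2\ka,t+2\ka]$, then both ends of $\tau$ are supported in $\{f\leq t-\ka\}$, or both in $\{f\geq t+\ka\}$. This proves the first statement.

Use the viewpoint $\{p\}$. A violated bridge is not long, so $|D_x(p)-D_x(q)|\leq L-40\ka$ for its feet $x$. Hence one of them satisfies $D_x(p),D_x(q)\geq20\ka$. Mark this foot, mark far feet on the other bridges, and apply (1).

For a violated bridge, $U_7(x)$ misses $B(p,\ka)\cup B(q,\ka)$. Lemma \ref{geo}(1) gives $\la q,x\ra\leq|x|-19\ka$, and $\la z,x\ra\geq|x|-7\ka-\delta$ for $z\in U_7(x)$. By (\ref{u2}), $|f(z)-f(x)|\leq\delta$. As $|f(x)-t|\leq L+2\ka$, all changes occur over $\{|f-t|<2L\}$.
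\smallskip

(3) Apply (3) for $k-1$, and then (2).
\end{proof}

\section{The free actions defined by the systems}

We first construct approximations $\varphi_k:\Omega\to X$ to the retraction $\varphi$. By malnormality, $H$ acts freely on $V\setminus\{o\}$, so there is an $H$-equivariant map $V\setminus\{o\}\to X$. Let $\varphi_0$ be the identity on $X$, and let it take the constant values given by this map on the other fibres.

Obtain $\varphi_k$ from $\varphi_{k-1}$ by Proposition \ref{rep}(1), using the viewpoint $\{o\}$ and an $H$-invariant marking of far feet. Then $\varphi_k$ is an $H$-equivariant $k$-solution. It is the identity on $X$, is constant on all other fibres, and agrees with $\varphi_{k-1}$ over $B(o,\ka_k)$.

\begin{de}
The {\em admissible} $k$-solutions are the flat $k$-solutions and the translates $\omega\mapsto\varphi_k(g^{-1}\omega)$, $g\in G$. For terms $u,v$, we write $u\equiv_kv$ if $\alpha(u)=\alpha(v)$ for all admissible $k$-solutions $\alpha$.
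\end{de}

The relation $\equiv_k$ is a $G$-invariant congruence, and its quotient is a median set. Two lemmas describe it according to whether or not a bridge runs between the terms.

\begin{lem}\label{narrow}
Let $W\subseteq V$ be a nonempty set such that every pair of its points has overlap at most $32\ka_k$ with every bridge of level $k$. Then $\equiv_{k-1}$ and $\equiv_k$ coincide on the terms supported in $W$.
\end{lem}

\begin{proof}
Put $\ka=\ka_k$. We show that the admissible solutions of the two levels have the same restrictions over $W$.

A flat $k$-solution is a flat $(k-1)$-solution. Conversely, apply Proposition \ref{rep}(1) to a flat $(k-1)$-solution, with a point of $W$ as viewpoint and far feet marked. For a marked foot $x$ we have $D_x\geq468\ka$ on $W$, so nothing changes over $W$.

Now consider the translates of $\varphi_{k-1}$ and $\varphi_k$ by $g$, and suppose they differ over $W$. Then $W$ meets $U_7(x)$ for a foot $x$ of a bridge of level $k$ with $D_x(go)\geq500\ka$. Thus $D_x<39\ka$ on $W$. Regard both translates as $(k-1)$-solutions, and cut them at $D_x=100\ka$ by Proposition \ref{rep}(3). The cuts are unchanged over $W$ and constant over $go$, hence flat. So both restrictions come from flat solutions, which were dealt with above.
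\end{proof}

\begin{lem}\label{cross}
Let a bridge $\tau$ of level $j$ have overlap at least $30\ka_j$ with $(p,q)$. Let $\alpha:\Omega\to M$ be a $j$-solution which is constant on all fibres but at most one. Let $\xi\in M$, with $\xi=\alpha(\tau)$ if $\tau$ is long.

Then, after possibly exchanging $p$ and $q$, there is a flat $j$-cut of $\alpha$ at some $t\in I_\tau$, with value $\xi$ and width $2L_j$. It equals $\alpha$ over $B(p,\ka_j)$ and $\xi$ over $B(q,\ka_j)$.
\end{lem}

\begin{proof}
Put $\ka=\ka_j$, and let $t'$ be the midpoint of $I_\tau$. Arrange that the exceptional fibre, if there is one, lies over $\{f\geq t'\}$. Put $t=t'-2\ka$, which is at least $13\ka$ away from the endpoints of $I_\tau$.

If a bridge $\sigma\neq\tau$ of level $i\leq j$ blocked $t$, then $I_\sigma\cap I_\tau$ would have length greater than $2\ka_i$. This contradicts Lemma \ref{geo}(2). So Proposition \ref{rep}(3) gives a $(j-1)$-cut at $t$ with value $\xi$ and width $\ka$.

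This cut is flat and has the required values over the two balls. It satisfies $\tau$ if $\tau$ is long. It satisfies the other long bridges of level $j$ because they do not block $t$. Proposition \ref{rep}(2) completes the proof.
\end{proof}

\begin{te}\label{free}
Suppose that $a_j\not\equiv_{j-1}gb$ for all $g\in G$ and $1\leq j\leq k$. Then, for every $g\neq1$,
\begin{enumerate}
\item[\rm(1)] $b\not\equiv_kgb$;
\item[\rm(2)] $u\not\equiv_kgu$ for every term $u$.
\end{enumerate}
\end{te}

\begin{proof}
We use induction on $k$.
\smallskip

(1) For $k=0$, use $\varphi_0$ if $g\in H$, and a flat solution otherwise. Let $k\geq1$, and write $\ka=\ka_k$, $L=L_k$. Each of the terms $ga_k$ and $gb$ is an end of exactly one bridge of level $k$. By the hypothesis and by (2) for $k-1$, these terms are pairwise inequivalent under $\equiv_{k-1}$. It suffices to show that ends of distinct bridges of level $k$ are inequivalent under $\equiv_k$.

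Take a counterexample $e\equiv_ke'$ whose feet $p,q$ are at minimal distance. If all bridges of level $k$ had overlap less than $30\ka$ with $(p,q)$, Lemma \ref{narrow} would apply to $B(p,\ka)\cup B(q,\ka)$ and give $e\equiv_{k-1}e'$. So some bridge $\tau$ of level $k$ has overlap at least $30\ka$. It is long, for otherwise Lemma \ref{cross} with $\alpha=0$ and $\xi=1$ would separate $e$ from $e'$.

Let $\alpha$ be admissible. Lemma \ref{cross} gives a flat $k$-solution whose values on $e$ and $e'$ are $\alpha(e)=\alpha(e')$ and $\alpha(\tau)$, in some order. These values must agree. Hence $e$, $e'$ and both ends of $\tau$ are all equivalent under $\equiv_k$.

By symmetry we may assume that $e$ is not an end of $\tau$. Name the feet $x,x'$ of $\tau$ so that $f(x)<f(x')$. Since $\tau$ is long, $D_x(p)<40\ka$ and $D_{x'}(q)<40\ka$. With the viewpoint $\{p\}$, we get $|x'|-|x|>L-80\ka$, and Lemma \ref{geo}(1) gives
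$$d(p,q)\geq\la q,x'\ra\geq|x'|-41\ka>|x|=d(p,x).$$
So $e$ and the end of $\tau$ at $x$ form a closer counterexample, a contradiction.
\smallskip

(2) Suppose $u\equiv_kgu$. Then $u\equiv_kg^nu$ for all $n$. There are three cases.

(i) {\em Some $g^n\neq1$ fixes a point $g'o$.} Then $h=g'^{-1}g^ng'$ lies in $H\setminus\{1\}$. The translate $\psi$ of $\varphi_k$ by $g'$ satisfies $\psi(g^nu)=h\psi(u)\neq\psi(u)$, a contradiction.

(ii) {\em $\la g\ra$ acts freely on $V$ with bounded orbits.} Having no odd torsion, $\la g\ra$ acts freely on a nonempty median set $M$. An equivariant map $V\to M$ defines a flat equivariant $0$-solution. Apply Proposition \ref{rep}(1) $k$ times, with the viewpoint $\la g\ra o$ and invariant markings of far feet. We obtain a flat equivariant $k$-solution $\alpha$, and $\alpha(gu)=g\alpha(u)\neq\alpha(u)$, a contradiction.

(iii) {\em $\la g\ra$ has unbounded orbits.} Let $u$ be supported in $B(o,r)$. Put $p=o$ and $q=g^no$, with $d(p,q)\geq2r+8L_k$, and let $t=d(p,q)/2$. Then $u$ is supported in $\{f\leq t-4L_k\}$, and $g^nu$ in $\{f\geq t+4L_k\}$.

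If no bridge of level at most $k$ blocks $t$, a $k$-cut of the constant solution $0$ with value $1$ separates $u$ from $g^nu$. So among these bridges there is a blocking one $\tau$ of maximal level $j$.

Let $\alpha$ be admissible. After possibly exchanging $p$ and $q$, Lemma \ref{cross} gives a flat $j$-cut of $\alpha$ with value $\alpha(\tau)$. We can regard it as a cut at $t$ of width $4L_j$. By (\ref{scale}) and the maximality of $j$, Proposition \ref{rep}(2) applies successively at the levels $j+1,\ldots,k$. The result is a flat $k$-cut at $t$ of width at most $4L_k$. It takes the same value on $u$ and $g^nu$, so $\alpha(u)=\alpha(\tau)$.

Thus $u$ is equivalent under $\equiv_k$ to the end of $\tau$ of the form $g'b$. Then $g'b\equiv_kgg'b$, contrary to (1).
\end{proof}

\section{Median group operations on the prescribed group}

\begin{proof}[Proof of Theorem 1]
Enumerate the terms as $u_1,u_2,\ldots$, and suppose the levels below $k$ have been chosen. If every term is equivalent under $\equiv_{k-1}$ to an element of $Gb$, stop. Otherwise let $a_k$ be the first term which is not, and choose $g_i$ with $u_i\equiv_{k-1}g_ib$ for each earlier term $u_i$. Take $w_k$ so far along the sequence of Lemma \ref{sc} that (\ref{scale}) holds and all these $u_i$ and $g_ib$ are supported in $B(o,\ka_k)$.

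By Lemma \ref{narrow}, $\equiv_k$ agrees with $\equiv_{k-1}$ on terms supported in $B(o,\ka_k)$. These balls increase and, unless we stop, exhaust $V$. Therefore the relations $\equiv_k$ stabilize on every pair of terms, and the values $\varphi_k(u)$ stabilize for every term $u$. Denote the limits by $\equiv$ and $\varphi$. If the process stops, take the last ones.

The quotient $Y$ of the set of terms by $\equiv$ is a median set with an action of $G$. This action is free by Theorem \ref{free}. The relations $u_i\equiv_{k-1}g_ib$ persist at all later levels. So does $a_k\equiv_kw_kb$, since both sides are supported in $B(o,\ka_{k+1})$. Hence every term is equivalent to an element of $Gb$, and the action is transitive. We identify $G$ with $Y$ through $g\mapsto gb$, which defines $\wh m$.

The natural map $\iota:X\to Y$ is an $H$-equivariant morphism, because solutions are morphisms on fibres. Each $\varphi_k$ is admissible, so $\varphi$ induces an $H$-equivariant morphism $Y\to X$ with $\varphi\circ\iota=1_X$. This gives (1).

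For $x,y\in X$ and any term $u$, we have
$$m(x,y,u)\equiv_km(x,y,\varphi_k(u)).$$
Indeed, an admissible solution which is constant on $X$ gives both sides its value at $x$. Every other admissible solution has the form $h^{-1}\varphi_k$ with $h\in H$, and also agrees on the two sides. In the limit we see that $\iota(X)$ is convex. So $\iota\circ\varphi$ is a folding, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(1) Odd torsion excludes free actions. In its absence, apply Theorem 1 with $H=1$. Any countable linear order with two endpoints, with the median given by betweenness, then occurs as a cell of some $(G,\wh m)$. There are $2^{\aleph_0}$ such orders up to isomorphism and reversal, while each $(G,\wh m)$ has countably many cells. This gives the count. A torsion-free hyperbolic group is either covered by this statement, or trivial, or isomorphic to $\Z$, and the last two groups are formally-median.

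(2) The group $H$ is countable and has no odd torsion, since it acts freely on $X$. The group $H*\Z$ is hyperbolic relative to its malnormal subgroup $H$. Relatively hyperbolic groups act acylindrically on their relative Cayley graphs \cite[Proposition 5.2]{O2}. The other hypotheses of Theorem 1 are immediate.

(3) We use \cite[Theorem 2.4]{O1}. Let $P$ be torsion-free and hyperbolic relative to $S$, and let $Q\leq P$ be {\em suitable}: it contains two non-commensurable loxodromic elements whose maximal elementary subgroups meet trivially. Then, for any finite subset of $P$, there is a torsion-free quotient in which this subset lies in the image of $Q$, the subgroup $S$ embeds and remains peripheral, and the image of $Q$ is suitable. In torsion-free groups, peripheral subgroups are malnormal \cite[Proposition 4.33]{DGO}.

Start from $H*F_2$ with $Q=F_2$, and apply this result successively to the elements of $H$. The direct limit $S$ is a $2$-generated torsion-free group containing $H$. Malnormality of $H$ passes to the limit, since any relation $ghg^{-1}=h'$ already holds at a finite stage.

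Apply the result once more, to $S*K$ with $Q=K$ and the two generators of $S$. We obtain a torsion-free quotient $G$ of $K$ which is hyperbolic relative to $S$ and has a suitable subgroup. So $(G,H)$ is an acylindrical pair, and Theorem 1 applies. For the last statement, take $K$ with property (T).
\end{proof}

\begin{rem}\label{lost}
Recall that a median set is {\em simplicial} if its cells are finite, and {\em locally linear} if its cells are linearly ordered by betweenness. A point is both. However, an infinite group with property (T) is never a simplicial median group, because it has a finite orbit in every simplicial median set on which it acts \cite{NR}. A group containing $\Z/4$ is never a locally linear median group, because $\Z/4$ cannot act freely on the vertices of a finite tree. So neither property can be preserved in Theorem 1.
\end{rem}

\begin{ex}\label{rad}
The group $G=\Z/8\times F_2$ is acylindrically hyperbolic and has no odd torsion, but it is not formally-median.

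Suppose it were, and let $T$ be the finite median subset generated by $N=\Z/8$. It is $N$-invariant. For $t\in T$, the set $tT$ is generated by $tN=Nt\subseteq T$, so $tT\subseteq T$. Thus $T$ is a finite subgroup containing $N$, which forces $T=N$. But $\Z/8$ is not formally-median \cite[Remark 1.21(1)]{B}.
\end{ex}

\section{A torsion-free group which is not formally-median}

\subsection{The group}

We use a Bieberbach group with holonomy $(\Z/3)^2$ and first Betti number zero, of the kind studied by Hiller and Sah \cite{HS}.

Let $\zeta=e^{2\pi i/3}$, and let $T$ be the group of maps $z\mapsto\zeta^jz+c$ with $c\in\Z[\zeta]$. Sending such a map to $(c\bmod(1-\zeta),\,j)$ is an epimorphism onto $Q=(\Z/3)^2$. The translations form the preimage of a line. Let $\ell_1,\ldots,\ell_4$ be the four lines of $Q$. Composing with automorphisms of $Q$, we get epimorphisms $\theta_i:T\to Q$ for which $\theta_i^{-1}(\ell_i)$ is the translation subgroup. Put
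$$\Gamma=\{(g_1,\ldots,g_4)\in T^4\mid\theta_1(g_1)=\cdots=\theta_4(g_4)\}.$$

The kernel of $\Gamma\to Q$ is $A=A_1\oplus\cdots\oplus A_4\cong\Z^8$. Here $A_i\cong\Z[\zeta]$, and $Q$ acts on $A_i$ through $Q/\ell_i$ by the cube roots of unity. An element outside $A$ maps to a nonzero point of some $\ell_i$, so its $i$-th coordinate is a nontrivial translation. Thus $\Gamma$ is torsion-free. Both $Q$ and $A/[A,\Gamma]$ are $3$-groups, so $\Gamma$ has no subgroup of index $2$.

Suppose from now on that $m$ is a median group operation on $\Gamma$.

\subsection{An invariant pseudometric}

The nonconstant morphisms $P:(\Gamma,m)\to\{0,1\}$ form a nonempty locally compact subspace of $\{0,1\}^\Gamma$. The sets $S(x,y)=\{P\mid P(x)\neq P(y)\}$ are compact and open. The translates of the sets $S(1,s)$, with $s$ in a finite generating set, cover this space.

A cocompact action of a group of subexponential growth on a locally compact Hausdorff space preserves a nonzero Radon measure \cite{Ro}, \cite[Theorem 1.1]{KMR}. Let $\mu$ be such a measure, and put $\rho(x,y)=\mu(S(x,y))$. This is a nonzero left-invariant pseudometric. It satisfies
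\begin{gather}
\rho(x,y)=\rho(x,m(x,y,z))+\rho(m(x,y,z),y),\label{add}\\
\rho(m(x,y,z),m(x',y',z'))\leq\rho(x,x')+\rho(y,y')+\rho(z,z').\label{lip}
\end{gather}

For $a\in A$, let $\|a\|=\lim_n\rho(1,a^n)/n$. The limit is unchanged if $\rho(1,a^n)$ is replaced by $\rho(x,a^nx)$. So $\|\cdot\|$ is a $Q$-invariant homogeneous seminorm on $A$, and $\|a\|\leq\rho(1,a)$.

The next proof uses the effect of running medians on binary sequences, which is familiar from signal processing \cite{GW}.

\begin{lem}\label{per}
If $a\in A$ and $\|a\|=0$, then $\rho(x,a^nx)=0$ for some $x\in\Gamma$ and $n\geq1$.
\end{lem}

\begin{proof}
The function $J(x)=\rho(x,ax)$ is constant on the cosets $Ax$, so it takes finitely many values. Choose $x$ minimizing it, and attach to each $P$ the sequence $p_n=P(a^nx)$. A {\em jump} at $n$ means $p_n\neq p_{n+1}$, and a {\em run} is a maximal interval on which $p$ is constant. By invariance, $J(x)$ is the measure of the set of $P$ with a jump at any specified place.

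Call $p$ {\em monotone} if it has no finite run, a {\em wave of step $s$} if all its runs have length $s$, and {\em irregular} otherwise.

Suppose the irregular $P$ have positive measure. Let $r$ be least such that those having a run of length $r$ do. Let $y$ be the majority of the points $a^ix$ with $|i|\leq r$. Then $q_n=P(a^ny)$ is the majority of $p_{n-r},\ldots,p_{n+r}$. We compare $q$ with $p$.
\begin{enumerate}
\item[(i)] If $p$ is monotone, then $q=p$.
\item[(ii)] If $p$ is a wave of step $s$, then $q=p$ or $q=1-p$. For $r<s$ we have $q=p$. For $r\geq s$, deleting a full period from the window replaces $r$ by $r-s$ and shifts the centre by $s$.
\item[(iii)] If all runs have length at least $r$, then $q$ is obtained by changing the value on exactly the runs of length $r$. No jump is created. A jump disappears wherever such a run adjoins a longer one, and this happens somewhere if $p$ is irregular and has a run of length $r$.
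\end{enumerate}
These cases cover almost every $P$. Thus $J(y)<J(x)$, a contradiction. So the irregular $P$ form a null set.

If the monotone $P$ with a jump at $0$ have measure $v$, then $\rho(x,a^nx)\geq nv$. Hence $v=0$. So almost every $p$ is constant or a wave, and $J(x)=\sum_sv_s$, where $v_s$ is the contribution of the waves of step $s$.

Suppose $v_s>0$ for infinitely many $s$. Given $N$, choose $s>8\cdot N!$ with $v_s>0$, and a multiple $i$ of $2\cdot N!$ with $s/2<i<s$. Let $y=m(a^{-i}x,x,a^ix)$, and again put $q_n=P(a^ny)$.

On waves of step at most $N$ we have $q=p$. On a wave of any step $t$ we have $q_{n+t}=1-q_n$, so $q$ has between one and three jumps in $t$ consecutive places. For $t=s$ it has three, since on a run $[1,s]$ the value changes exactly on $[s+1-i,i]$. Therefore
$$0<J(y)-J(x)\leq2\sum_{t>N}v_t .$$
The right side tends to zero as $N\to\infty$, although $J$ takes finitely many values. So only finitely many $v_s$ are nonzero, and we take for $n$ a common multiple of the corresponding numbers $2s$.
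\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem 3]
We write $A$ additively, while still regarding its elements as points of $\Gamma$. First we show that
\begin{equation}\label{bd}
\rho(1,\cdot)\text{ is bounded on every }\|\cdot\|\text{-bounded subset of }A.
\end{equation}
For $c=\sum c_i\in A$ we have $3c_i=\sum_{f\in\ell_i}fc$, so $\|c_i\|\leq\|c\|$. It therefore suffices to consider one summand $A_i$. If the seminorm vanishes on $A_i$, apply Lemma \ref{per} to two generators: $\rho(1,\cdot)$ is bounded on a subgroup of finite index in $A_i$, hence on $A_i$. Otherwise the seminorm extends to a norm on $A_i\otimes\mathbb R$, because $\zeta$ preserves no real line. Its bounded subsets in $A_i$ are then finite. This proves (\ref{bd}).

Fix $a\in A_i$, and put $y_n=m(na,n\zeta a,n\zeta^2a)$. Conjugation by $g\in\Gamma$ permutes the three arguments, and $\rho(gx,gxg^{-1})=\rho(1,g)$. So (\ref{lip}) gives $\rho(gy_n,y_n)\leq3\rho(1,g)$.

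Write $y_n=c^{(n)}t_n$, with $c^{(n)}\in A$ and $t_n$ in a fixed transversal. Letting $g$ range over this transversal, we find that $\|c^{(n)}-fc^{(n)}\|$ is bounded for $f\in Q$, independently of $n$. Since $\sum_{f\in Q}fc^{(n)}=0$, the numbers $\|c^{(n)}\|$ are bounded. By (\ref{bd}), so are the numbers $\rho(1,y_n)$. Now (\ref{add}) gives
$$\rho(na,n\zeta a)=\rho(1,na)+\rho(1,n\zeta a)+O(1).$$
Hence $\|(1-\zeta)a\|=2\|a\|$ for all $a\in A_i$. As $(1-\zeta)^2=-3\zeta$, we get $4\|a\|=3\|a\|$. So the seminorm vanishes on every $A_i$, and thus on $A$.

Let $\Lambda$ be the subgroup $\{g\in\Gamma\mid\rho(1,g)=0\}$. By Lemma \ref{per}, each element of $A$ has a positive multiple in one of the finitely many conjugates of $A\cap\Lambda$. A rational vector space is not a finite union of proper subspaces, so $\Lambda$ has finite index in $\Gamma$.

By (\ref{lip}), $m$ descends to $\Gamma/\Lambda$. This finite median set has more than one point, since $\rho\neq0$. Thus $\Gamma$ acts transitively on the vertices of a connected bipartite graph with at least one edge. The stabilizer of a colour class has index $2$ in $\Gamma$, which is impossible.
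\end{proof}

\end{document}
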